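\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sys}{\operatorname{Sys}}
\newcommand{\ev}{\operatorname{ev}_0}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\indfr}{\operatorname{ind}_{\mathrm{FR}}}
\newcommand{\indsys}{\operatorname{ind}_{\mathrm{sys}}^{S^1}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
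\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}{Question}

\title[The sharp bound for the systolic $S^1$-index]{The sharp bound for the systolic $S^1$-index and the structure of generalized Zoll convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the systolic $S^1$-index of every convex body in $\R^{2n}$ is at most $n$, which is optimal and improves Matijevi\'c's bound $4n^3$. Equality, which is the generalized Zoll property, holds exactly when the space of systoles is a cohomology $(2n-1)$-sphere. In that case the body has all the Gutt--Hutchings capacities of a ball, every boundary point lies on a systole, and almost every boundary point lies on only one. No regularity of the boundary is assumed. We also prove that generalized Zoll convex bodies in $\R^4$, and generalized Zoll polytopes in all dimensions, have systolic ratio one. In particular, the Haim-Kislev--Ostrover counterexample to Viterbo's conjecture is not generalized Zoll.
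\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K\subset\R^{2n}=\CC^n$ be a convex body, translated so that the origin is an interior point. Let $H_K$ be the square of its gauge function and $\partial H_K$ the subdifferential of $H_K$. We write $J_0$ for multiplication by $i$, and set
\[
\omega_0(u,v)=\langle J_0u,v\rangle,\qquad (\lambda_0)_x=\tfrac12\omega_0(x,\cdot),\qquad \T=\R/\Z .
\]
A \textit{characteristic} is a locally absolutely continuous curve satisfying
\[
\dot x(t)\in J_0\partial H_K(x(t)),\quad\text{a.e.}
\]
The function $H_K$ is constant along such a curve. For a closed characteristic on $\partial K$, the action $\cA(x)=\int_x\lambda_0$ equals the period. The closed characteristics on $\partial K$ of least action, linearly reparametrized by $\T$, are the \textit{(generalized) systoles}. With the uniform topology they form a compact space $\sys(\partial K)$, on which $S^1$ acts by $\theta\cdot\gamma=\gamma(\cdot+\theta)$. This space can be infinite-dimensional, and different systoles can cross.

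\medskip
\textbf{Systolic $S^1$-index}

We use Alexander--Spanier cohomology with coefficients in a field $\F$. An $S^1$-space $Y$ has an Euler class $e\in H^2_{S^1}(Y)$, and its Fadell--Rabinowitz index \cite{FR78} is $\indfr(Y)=\sup\{k\mid e^{k-1}\ne0\}$. Matijevi\'c \cite{Mat25} introduced the invariant $\indsys(K;\F)=\indfr(\sys(\partial K))$. Building on \cite{Mat24}, he proved that
\begin{equation}\label{matijevic}
\indsys(K;\F)=\max\{k\mid c_k(K;\F)=c_1(K)\}.
\end{equation}
Here $c_k(K;\F)$ are the Gutt--Hutchings capacities with coefficients in $\F$, and $c_1(K)$ is the action of the systoles. The original capacities of \cite{GH18} are $c_k^{GH}(K)=c_k(K;\Q)$. The papers \cite{Mat24,Mat25} are written over $\Z_2$ and point out that any field may be used; the comparison with Floer theory for general coefficients is carried out in \cite{Deu26}.

In \cite{Mat25} the index is bounded by $4n^3$ in general, and by $2n^2$ if $K=-K$. It is bounded there by $n$ if $K$ is $S^1$-invariant or has the \textit{uniqueness of systoles} property, meaning that no point lies on two geometrically distinct systoles. Question~1 of that paper asks whether the bound $n$ always holds. Our first result is that it does.

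\begin{Theorem}\label{mainindex}
Let $K\subset\R^{2n}$ be a convex body. Every systole $\gamma$ satisfies $\int_\T e^{-2\pi it}\gamma(t)\,dt\neq0$. Consequently, for every field $\F$,
\[
\indsys(K;\F)\le n,\qquad\text{that is,}\qquad c_{n+1}(K;\F)>c_1(K).
\]
\end{Theorem}

The bound is attained by the ball.

\medskip
\textbf{Generalized Zoll convex bodies}

Following \cite{Mat25}, we call $K$ \textit{generalized Zoll over $\F$} if $\indsys(K;\F)\ge n$, or equivalently if $c_n(K;\F)=c_1(K)$. When no field is named, we mean that this holds over some field. The notion goes back to the spectral characterization of smooth Zoll bodies by Ginzburg, G\"urel and Mazzucchelli \cite{GGM21}. Under the uniqueness of systoles property, it is equivalent to $\partial K$ being covered by systoles \cite[Theorem 1.7]{Mat25}. The next theorem describes generalized Zoll bodies without that hypothesis. A space is \textit{acyclic} if it is non-empty and has the cohomology of a point.

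\begin{Theorem}\label{mainzoll}
For a convex body $K\subset\R^{2n}$ and a field $\F$, the following are equivalent.
\begin{enumerate}
\item $K$ is generalized Zoll over $\F$.
\item $\sys(\partial K)$ has the $\F$-cohomology of $S^{2n-1}$.
\item For every $t\in(0,1)$ and every $v\ne0$, the set of systoles with $\gamma(t)-\gamma(0)\in\R_{>0}\,v$ is acyclic over $\F$.
\item For every $k\geq1$ we have $c_k(K;\F)=\min\{\lceil k/n\rceil,p\}\,c_1(K)$. Here $p$ is the characteristic of $\F$ if this is positive, and $p=\infty$ otherwise.
\end{enumerate}
If these conditions hold, then a systole passes through every point of $\partial K$. Moreover, they then hold over $\Q$ as well, so that
\[
c_k^{GH}(K)=\lceil k/n\rceil\,c_1(K),\qquad k\ge1 .
\]
\end{Theorem}

This answers Questions~3 and~4 and the first half of Question~2 in \cite{Mat25}. The capacities were previously known for smooth strongly convex Zoll bodies \cite{MR23}. The second half of Question~2 asks whether $K$ must be generalized Zoll if its systoles cover $\partial K$ and form a connected space. Example~\ref{connected} shows that this fails for every $n\ge3$.

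Haim-Kislev \cite{HK25} calls $K$ \textit{cuts additive} if $c_1(K)=c_1(K_+)+c_1(K_-)$ whenever a hyperplane cuts $K$ into two convex bodies $K_\pm$. She proves this property for generalized Zoll bodies having only one characteristic through each boundary point \cite[Theorem 1]{HK25}. That assumption can now be dropped.

\begin{Corollary}\label{cuts}
Every generalized Zoll convex body is cuts additive.
\end{Corollary}

\textbf{Volume}

Question~5 in \cite{Mat25} asks whether a generalized Zoll body can be \textit{exotic}, that is, have systolic ratio $c_1(K)^n/(n!\Vol(K))$ different from $1$. To study this we prove a statement about arbitrary convex bodies. Call a characteristic $x:\R\to\R^{2n}$ \textit{regular} if every characteristic that meets it is, up to a time shift, a restriction of $x$.

\begin{Theorem}\label{mainunique}
For every convex body $K\subset\R^{2n}$, almost every point of $\partial K$ lies on a regular characteristic. The flow defined in this way preserves the measure $\lambda_0\wedge\omega_0^{n-1}$. In particular, if $K$ is generalized Zoll, then almost every point of $\partial K$ lies on exactly one systole, up to time shift.
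\end{Theorem}

The field $J_0\nabla H_K$ is locally of bounded variation, so it has a unique measure-preserving flow by Ambrosio's theorem \cite{Amb04}. Theorem~\ref{mainunique} gives uniqueness among \textit{all} trajectories, which can fail even for divergence-free Sobolev fields \cite{BCD21}.

\begin{Theorem}\label{mainvolume}
Let $K\subset\R^{2n}$ be a generalized Zoll convex body. If $n=2$, or if $K$ is a polytope, then
\[
\Vol(K)=\frac{c_1(K)^n}{n!}.
\]
\end{Theorem}

For smooth Zoll bodies this identity is classical, and it was observed for particular Zoll polytopes in \cite{CH21,HK25}. The Lagrangian product of two pentagons in \cite{HKO24} has systolic ratio $(3+\sqrt5)/5$, and \cite{HK25} leaves open whether it is generalized Zoll. Theorem~\ref{mainvolume} settles this.

\begin{Corollary}
Every convex body in $\R^4$ whose systolic ratio differs from $1$ satisfies $c_2^{GH}>c_1^{GH}$. In particular, the pentagon product of \cite{HKO24} is not generalized Zoll.
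\end{Corollary}

We do not address the approximation of generalized Zoll bodies by smooth ones or their local maximality, which are also asked about in \cite{Mat25}. Our arguments leave the following questions open as well.

\begin{question}
Does Theorem~\ref{mainvolume} hold for all generalized Zoll convex bodies when $n\ge3$?
\end{question}

\begin{question}
Is every cuts additive body generalized Zoll? Does the generalized Zoll property over $\Q$ imply it over every field?
\end{question}

\section{The sharp bound for the systolic $S^1$-index}

From now on we rescale $K$ so that $c_1(K)=1$, and we write $H=H_K$ and $X=\sys(\partial K)$.

\subsection{Clarke's duality}

Let $h_K$ be the support function of $K$, so that the Fenchel conjugate of $H$ is $H^*=h_K^2/4$. For $x\in H^1(\T,\R^{2n})$ and $T\geq1$, put
\[
\cH(x)=\int_\T H^*(-J_0\dot x)\,dt,\qquad
Y_T=\Big\{x\ \Big|\ \int_\T x\,dt=0,\ \cA(x)=1,\ \cH(x)\le T\Big\}.
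\]
All spaces of curves carry the uniform topology. Let $\pi_0(x)=x-\int_\T x\,dt$. We use the following known facts.

\begin{itemize}
\item[(C1)] For every loop, $\cA\le\cH$, and $Y_1=\pi_0(X)$ (\cite{Cla81}; see \cite[Section 3.1]{Mat25}).
\item[(C2)] The spaces $Y_T$ are compact, and $\pi_0:X\to Y_1$ has compact convex fibers \cite[Lemma 3.1.5, Proposition 2.2.1]{Mat25}.
\item[(C3)] $c_k(K;\F)=\inf\{T\mid\indfr(Y_T)\ge k\}$ (\cite[Theorem A]{Mat24}, \cite[Lemma 3.1.2]{Mat25}).
\end{itemize}
After reparametrization, the inequality in (C1) takes a translation-invariant form, valid for every convex body $K'$ and every loop $x$:
\begin{equation}\label{isoperimetric}
c_1(K')\,\cA(x)\le\ell_{K'}(x)^2,\qquad \ell_{K'}(x):=\frac12\int h_{K'}(-J_0\dot x)\,dt .
\end{equation}

For an $H^1$ path $x$ on a compact interval, set
\[
\cS(x)=\int H^*(-J_0\dot x)\,dt-\int_x\lambda_0 .
\]
This quantity is additive under concatenation. If $x$ is a loop of period $T$ and $\tilde x(t)=x(Tt)$, then
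\begin{equation}\label{rescale}
\cS(x)=T^{-1}\cH(\tilde x)-\cA(\tilde x).
\end{equation}
Hence (C1) gives, for loops of period $T$,
\begin{equation}\label{positivity}
\cS(x)\ge0\ \text{ if }T\le1,\qquad \cS(x)>0\ \text{ if $T<1$ and $x$ is not constant}.
\end{equation}
Systoles satisfy $\cS=0$. They are therefore embedded, since a double point would split a systole into two loops of period less than $1$.

We will also use the Gysin sequence of an $S^1$-space $Y$, which is natural for equivariant maps:
\[
H^{j+1}_{S^1}(Y)\longrightarrow H^{j+1}(Y)\xrightarrow{\ \pi_*\ }H^j_{S^1}(Y)\xrightarrow{\smile e}H^{j+2}_{S^1}(Y).
\]
If $Y\neq\emptyset$ has finite index $r$, then $e^{r-1}$ is a non-zero element of the image of $\pi_*$. Thus
\begin{equation}\label{gysin}
\indfr(Y)=r<\infty\quad\Longrightarrow\quad H^{2r-1}(Y)\ne0 .
\end{equation}
We denote by $\sigma$ the generator of $H^{2n-1}(S^{2n-1};\Z)$ with $\pi_*\sigma=e^{n-1}$ for the Hopf action. We identify the cohomology of $\partial K$ and of $\R^{2n}\setminus\{0\}$ with that of $S^{2n-1}$ by radial projection.

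\subsection{The first Fourier coefficient of a systole}

The next lemma says that triangles inscribed in a systole have non-negative symplectic area. The idea of reordering pieces of a minimizer of Clarke's functional is taken from \cite{HK19}.

\begin{lemma}\label{triangle}
If $\gamma\in X$ and $r\le s\le t\le r+1$, then $\omega_0(\gamma(s)-\gamma(r),\gamma(t)-\gamma(s))\ge0$.
\end{lemma}

\begin{proof}
Let $x$ be a loop whose velocity is obtained from $\dot\gamma$ by exchanging the blocks $[r,s]$ and $[s,t]$. Then $\cH(x)=\cH(\gamma)=1$. The formula $\cA(x)=\frac12\iint_{r<a<b<r+1}\omega_0(\dot x(a),\dot x(b))\,da\,db$ gives
\[
\cA(x)=1-\omega_0(\gamma(s)-\gamma(r),\gamma(t)-\gamma(s)).
\]
The claim now follows from (C1).
\end{proof}

For $\gamma\in X$ and $t\in(0,1)$, define
\[
f(\gamma)=\int_\T e^{-2\pi is}\gamma(s)\,ds,\qquad \chi_t(\gamma)=\gamma(t)-\gamma(0),\qquad \ev(\gamma)=\gamma(0).
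\]

\begin{proposition}\label{fourier}
The maps $f$, $\chi_t$ and $\ev$ take values in $\R^{2n}\setminus\{0\}$, and they are homotopic as maps from $X$ to that space.
\end{proposition}

\begin{proof}
Fix $\gamma\in X$ and put $d(t)=\gamma(t)-\gamma(t+\frac12)$. For $s\le t\le s+\frac12$, adding the inequalities of Lemma~\ref{triangle} for the triples $(s,t,s+\frac12)$ and $(s+\frac12,t+\frac12,s+1)$ gives $\omega_0(d(s),d(t))\ge0$. Since $d(t+\frac12)=-d(t)$, we obtain
\begin{equation}\label{diagonals}
\omega_0(d(s),d(t))\sin2\pi(t-s)\ge0\qquad\text{for all }s,t .
\end{equation}
The loop $\gamma_+=\frac12(\gamma+\gamma(\cdot+\frac12))$ has period $\frac12$, so $\cA(\gamma_+)\le\frac12\cH(\gamma_+)\le\frac12$ by (C1) and the convexity of $\cH$. By parity, $1=\cA(\gamma)=\cA(\gamma_+)+\cA(d/2)$. Hence $\cA(d)>0$, and the continuous function $\omega_0(d(s),d(t))$ is not identically zero.

Write $f(\gamma)=a-J_0b$, where $a=\frac12\int_\T d(t)\cos2\pi t\,dt$ and $b=\frac12\int_\T d(t)\sin2\pi t\,dt$. By \eqref{diagonals},
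\[
\omega_0(a,b)=\frac18\iint_{\T^2}\omega_0(d(s),d(t))\sin2\pi(t-s)\,ds\,dt>0,\qquad \omega_0(d(0),b)\ge0 .
\]
Therefore $\omega_0(f(\gamma),b)=\omega_0(a,b)+|b|^2>0$. Also $d(0)\neq0$, because $\gamma$ is embedded. It follows that the closed segment from $f(\gamma)$ to $d(0)$ avoids the origin.

The segment from $d(0)$ to $\gamma(0)$ avoids the origin too, since $s\gamma(\frac12)$ is an interior point of $K$ for $0\le s<1$. Thus $f\simeq-\chi_{1/2}\simeq\ev$. Finally, the maps $\chi_t$ do not vanish and depend continuously on $t$, and $-\mathrm{id}$ is homotopic to $\mathrm{id}$ on $\CC^n\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainindex}]
By Proposition~\ref{fourier}, $f/|f|$ is a well-defined map from $X$ to $S^{2n-1}$. It is equivariant for the Hopf action. Since $e^n=0$ on $\CC P^{n-1}$, we get $e^n=0$ on $X$. The statement on capacities follows from \eqref{matijevic}.
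\end{proof}

Naturality of the Gysin sequence also gives
\begin{equation}\label{degree}
\pi_*(\ev^*\sigma)=\pi_*(f^*\sigma)=e^{n-1}
\end{equation}
on every closed invariant subset of $X$. A map to $\partial K$ that is not surjective pulls $\sigma$ back to zero, so we have the following consequence.

\begin{lemma}\label{onto}
If $X'\subset X$ is closed and invariant and $\indfr(X')=n$, then $\ev(X')=\partial K$.
\end{lemma}

\section{Topology of generalized Zoll convex bodies}

In the first two subsections we assume that
\begin{equation}\label{hyp}
f^*\sigma\ne0\quad\text{in }H^{2n-1}(X;\F).
\end{equation}
By \eqref{degree}, this holds if $K$ is generalized Zoll over $\F$.

\subsection{Systolic arcs and the transfer}

Let $C=\{ry\mid r\ge0,\ y\in Y_1\}$. This is the open cone over the compact space $Y_1$, and $\cS$ vanishes on all translates of its elements. A \textit{systolic arc} is the restriction of such a translate to an interval of length $t\in(0,1)$. A systolic arc $\beta$ has a complementary arc $\beta'$, of duration $1-t$, which runs from the end of $\beta$ to its start and satisfies
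\begin{equation}\label{complement}
\cS(\beta')=-\cS(\beta).
\end{equation}
If a path $x$ has the same duration and endpoints as $\beta$, then $\cS(x)+\cS(\beta')\ge0$ by \eqref{positivity}. Hence
\begin{equation}\label{minimal}
\cS(\beta)\le\cS(x).
\end{equation}

Consider the map
\[
\Pi:E=(0,1)\times C\longrightarrow B=(0,1)\times\R^{2n},\qquad \Pi(s,c)=(s,c(s)-c(0)).
\]
A continuous section of $\Pi$ would select a systolic arc for each duration and displacement. The next lemma is a cohomological substitute for such a section. For a map $g:Z\to B$, let $\Pi_g:g^*E\to Z$ be the pullback of $\Pi$.

\begin{lemma}\label{transfer}
The map $\Pi$ is proper and surjective. For every compact Hausdorff space $Z$ and every continuous $g:Z\to B$, there is a linear map $\tau_g:H^*(g^*E)\to H^*(Z)$ with $\tau_g\Pi_g^*=\mathrm{id}$. These maps commute with pullback along continuous maps $Z'\to Z$.
\end{lemma}

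\begin{proof}
By compactness, $|y(s)-y(0)|$ has a positive lower bound for $y\in Y_1$ and $s$ in a compact subset of $(0,1)$. So $\Pi$ is proper, and it is properly homotopic to $(s,c)\mapsto(s,c(\frac12)-c(0))$. Under the isomorphisms
\[
H_c^{2n+1}(E)\cong H^{2n}_c(C)\cong H^{2n-1}(Y_1),
\]
the pullback of the generator of $H^{2n+1}_c(B)$ therefore becomes $\pm\chi_{1/2}^*\sigma$. This class is non-zero, since by Proposition~\ref{fourier} its pullback to $X$ is $\pm f^*\sigma$.

The rest is the standard splitting argument for a map of non-zero degree. Poincar\'e--Verdier duality on $B\cong\R^{2n+1}$ (see \cite[Chapter III]{KS90}) gives an isomorphism
\[
\operatorname{Hom}_{D^+(B)}(\mathcal G,\F_B)\cong H^{2n+1}_c(B;\mathcal G)^*,
\]
natural in $\mathcal G$. Take $\mathcal G=R\Pi_*\F_E$. Since $H_c^{2n+1}(B)\to H_c^{2n+1}(E)$ is injective, its dual is surjective. Hence the canonical morphism $\F_B\to R\Pi_*\F_E$ has a left inverse $\tau$. By proper base change, $g^{-1}\tau$ is a left inverse of $\F_Z\to R(\Pi_g)_*\F_{g^*E}$. The induced maps on cohomology are the required $\tau_g$. Taking $Z$ to be a point shows that no fiber of $\Pi$ is empty.
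\end{proof}

\subsection{Sublevel sets of Clarke's functional}

Fix an integer $k\ge1$ and times $0=a_0<a_1<\dots<a_{k+1}=T$ such that
\[
t_j:=a_{j+1}-a_j<1\quad(0\le j\le k),\qquad T\ge k .
\]
Such times exist for every $T\in[k,k+1)$. Let $W$ be the quotient of $(\R^{2n})^{k+1}$ by the diagonal. It has dimension $2nk$, and we denote its unit sphere by $S(W)$. Define
\[
P:Y_T\to W,\qquad P(y)=[y(a_0/T),\dots,y(a_k/T)].
\]
If $P(y)=0$, then $y(\cdot/T)$ is a concatenation of loops of periods $t_j<1$, not all constant. Then $\cS(y(\cdot/T))>0$ by \eqref{positivity}, which contradicts \eqref{rescale}. So $P$ does not vanish.

\begin{proposition}\label{acyclic}
All fibers of $P/|P|:Y_T\to S(W)$ are acyclic. Consequently, $Y_T$ has the cohomology of $S^{2nk-1}$ for every $T\in[k,k+1)$.
\end{proposition}

\begin{proof}
Let $q_0,\dots,q_k\in\R^{2n}$ be not all equal, and put $q_{k+1}=q_0$. By \eqref{rescale}, rescaling time, dilating and translating identify the fiber over the direction of $[q_0,\dots,q_k]$ with
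\[
Z^0=\{x\in H^1(\R/T\Z,\R^{2n})\mid x(a_j)=q_j\text{ for all }j,\ \cS(x)\le0\}.
\]
In particular, $Z^0$ is compact.

\textbf{Step 1: $Z^0$ is non-empty.} Since $\Pi$ is surjective, there are systolic arcs $\beta_j$ of duration $t_j$ from $q_j$ to $q_{j+1}$. The complementary arcs $\beta_k',\dots,\beta_0'$, in this order, form a loop of period $k+1-T\le1$. By \eqref{complement} and \eqref{positivity},
\[
\sum_j\cS(\beta_j)=-\sum_j\cS(\beta_j')\le0 .
\]
So the concatenation of $\beta_0,\dots,\beta_k$ lies in $Z^0$.

\textbf{Step 2: $Z^0$ is acyclic.} Let $Z^j\subset Z^0$ consist of the loops that agree with $\beta_l$ on $[a_l,a_{l+1}]$ for all $l<j$. Then $Z^{k+1}$ is a point. By \eqref{minimal}, replacing $x|_{[a_j,a_{j+1}]}$ with $\beta_j$ defines a continuous map $r:Z^j\to Z^{j+1}$. It suffices to prove that each $r^*$ is surjective.

Write $Z=Z^j$, $a=a_j$ and $t=t_j$, and let $\xi\in H^*(Z)$. For $0<\varepsilon<t$, define
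\[
g:Z\times[\varepsilon,t]\to B,\qquad g(x,s)=(s,x(a+s)-x(a)).
\]
A point of $g^*E$ is a triple $(x,s,c)$ with $c\in C$ and $c(s)-c(0)=x(a+s)-x(a)$. Let $h(x,s,c)$ be the loop obtained from $x$ by replacing $x|_{[a,a+s]}$ with the translate of $c|_{[0,s]}$ that has the same endpoints. By \eqref{minimal}, this defines a continuous map $h:g^*E\to Z$.

Denote by $g_s$ and $h_s$ the restrictions to a fixed value of $s$. The classes
\[
\xi_s=\tau_{g_s}(h_s^*\xi)\in H^*(Z)
\]
are the restrictions of the single class $\tau_g(h^*\xi)\in H^*(Z\times[\varepsilon,t])$. Hence $\xi_\varepsilon=\xi_t$.

The loops $x$ and $h(x,\varepsilon,c)$ belong to the equicontinuous family $Z$ and agree outside an interval of length $\varepsilon$. So the uniform distance between $h_\varepsilon$ and $\Pi_{g_\varepsilon}$ tends to $0$ with $\varepsilon$. The class $\xi$ is pulled back from a finite polyhedron, and sufficiently close maps into a finite polyhedron are homotopic. For small $\varepsilon$ we thus have $h_\varepsilon^*\xi=\Pi_{g_\varepsilon}^*\xi$, and therefore $\xi_\varepsilon=\xi$.

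At the other end, $g_t$ is constant and $h(x,t,c)=h(r(x),t,c)$. Naturality of the transfer along $r$ shows that $\xi_t$ lies in the image of $r^*$. Hence so does $\xi$.

The last assertion of the proposition follows from the Vietoris--Begle theorem \cite{Spa66}: a continuous surjection of compact Hausdorff spaces with acyclic fibers induces an isomorphism in cohomology.
\end{proof}

\subsection{Characterization of generalized Zoll convex bodies}

\begin{proof}[Proof of Theorem \ref{mainzoll}]
We already know that (1) implies \eqref{hyp}.

\textbf{\eqref{hyp} implies (3).} Apply Proposition~\ref{acyclic} with $k=T=1$ and $a_1=t$. This shows that the fibers of $\chi_t/|\chi_t|$ on $Y_1$ are acyclic. By (C2) and the Vietoris--Begle theorem, so are their preimages in $X$.

\textbf{(3) implies (2).} Apply the Vietoris--Begle theorem to $\chi_t/|\chi_t|:X\to S^{2n-1}$.

\textbf{(2) implies (1).} The index of $X$ is finite by Theorem~\ref{mainindex}, so it equals $n$ by \eqref{gysin}.

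\textbf{(1) is equivalent to (4).} Condition (4) gives $c_n(K;\F)=c_1(K)$, which is (1). Conversely, assume (1) and let $1\le T<p$. A loop in $Y_T$ with stabilizer $\Z_m$ satisfies $\cH\ge m\cA$ by (C1), so $m<p$. Its orbit therefore has index $1$. By the compactness of $Y_T$ and the continuity and subadditivity of the index \cite{FR78}, the index of $Y_T$ is finite. Proposition~\ref{acyclic} and \eqref{gysin} now give
\[
\indfr(Y_T)=n\lfloor T\rfloor .
\]
If $T\ge p$, then $Y_T$ contains a centered and rescaled $p$-fold systole. The equivariant cohomology of its orbit is $H^*(B\Z_p;\F)$, where no power of $e$ vanishes. So $\indfr(Y_T)=\infty$. Condition (4) follows from (C3).

\textbf{The remaining assertions.} The systoles cover $\partial K$ by Lemma~\ref{onto}. Since (1) is equivalent to \eqref{hyp} over each field, and $H^*(X;\Q)=H^*(X;\Z)\otimes\Q$, it remains to see that $f^*\sigma\in H^{2n-1}(X;\Z)$ has infinite order. This is clear if $p=\infty$. If $p<\infty$, then $\widetilde H^{2n-2}(X;\Z_p)=0$ by (2), so $H^{2n-1}(X;\Z)$ has no $p$-torsion by the Bockstein sequence. Every torsion class is then divisible by $p$, whereas $f^*\sigma$ is non-zero modulo $p$.
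\end{proof}

\begin{proof}[Proof of Corollary \ref{cuts}]
Let $K_\pm=\{x\in K\mid\pm(\langle x,u\rangle-b)\ge0\}$, where $|u|=1$, and set
\[
D=\{(t,\gamma)\in(0,1)\times X\mid\gamma(t)-\gamma(0)\in\R_{>0}J_0u\}.
\]
The projection $D\to(0,1)$ is proper. Its fibers are non-empty and connected by Theorem~\ref{mainzoll}(3), so $D$ is connected.

Take a sequence in $D$ with $t\to0$ and $\gamma(0)\to z$. The vector $(\gamma(t)-\gamma(0))/t$ is an average of velocities. Since $\partial H$ is upper semicontinuous with compact convex values, and $0\notin\partial H(z)$, the set $\partial H(z)$ contains a positive multiple of $u$. Thus $z$ maximizes $\langle\cdot,u\rangle$ on $K$. In the same way, $t\to1$ produces a minimizer. By connectedness, there is $(t,\gamma)\in D$ with $\langle\gamma(0),u\rangle=b$. Write $\gamma(t)-\gamma(0)=\rho J_0u$.

We conclude as in \cite{HK25}. Close up $\gamma|_{[0,t]}$ by a segment. The resulting loop $x$ satisfies $0<\ell_{K_+}(x)\le t-\rho b/2=\cA(x)$, so $c_1(K_+)\le t-\rho b/2$ by \eqref{isoperimetric}. The other arc gives $c_1(K_-)\le1-t+\rho b/2$. Hence $c_1(K_+)+c_1(K_-)\le c_1(K)$. The opposite inequality holds for every convex body \cite[Theorem 1.8]{HK19}.
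\end{proof}

\begin{example}\label{connected}
For $n\ge3$, let $K$ be defined by
\[
H(z)=\pi\max\{|z_1|^2,|z_2|^2\}+\pi(|z_3|^2+\dots+|z_n|^2).
\]
By \cite[Theorem 1.6]{GH18}, $c_k^{GH}(K)$ is the minimum of $\max\{m_1+m_2,m_3,\dots,m_n\}$ over non-negative integers $m_j$ with sum $k$. So $c_1^{GH}(K)=1$ and $c_n^{GH}(K)=2$. By Theorem~\ref{mainzoll}, $K$ is not generalized Zoll over any field.

The equation of the characteristics splits into the variables $(z_1,z_2)$ and $(z_3,\dots,z_n)$. Hence $\sys(\partial K)$ is the join of $S^{2n-5}$ with the space of systoles of the polydisc $P(1,1)$, and in particular it is connected. The systoles of $P(1,1)$ cover its boundary, so those of $K$ cover $\partial K$.
\end{example}

\section{Dynamics and volume of generalized Zoll convex bodies}

\subsection{Almost everywhere uniqueness of characteristics}

In this subsection $K$ is an arbitrary convex body. The proof combines a one-sided logarithmic estimate, of the kind used for Sobolev fields in \cite{CDL08,CC21}, with a symplectic version of the anisotropic rescaling in \cite{Amb04}.

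The distributional Hessian of $H$ is a positive semidefinite matrix of measures. Let $\mu$ be its trace, with Lebesgue decomposition $\mu=\mu^a+\mu^s$. Put $m_r(x)=\mu(B_r(x))/\Vol(B_r)$.

\begin{lemma}\label{oscillation}
If $|y-x|\le r$, $\xi_0\in\partial H(x)$ and $\xi\in\partial H(y)$, then $|\xi-\xi_0|\le C_nr\,m_{3r}(x)$, where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
The function $w=H-H(x)-\langle\xi_0,\cdot-x\rangle$ is convex and non-negative. Its mean $M(\rho)$ over $\partial B_\rho(x)$ is convex and non-decreasing, with $M(0)=0$ and left derivative $M'(\rho)=\rho\,m_\rho(x)/2n$. So $M(\rho)\le3rM'(3r)\le 9r^2m_{3r}(x)$ for $\rho\le3r$. The sub-mean value inequality on balls of radius $r$ then gives $w\le C_nr^2m_{3r}(x)$ on $\overline B_{2r}(x)$. Finally, $w(y+rv)\ge r\langle\xi-\xi_0,v\rangle$ for every unit vector $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainunique}]
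\textbf{Step 1: an invariant measure on characteristics.} Let $H_\varepsilon$ be a mollification of $H$. Its Hamiltonian flow preserves $e^{-H_\varepsilon}dx$, and this defines a shift-invariant measure on the space of its trajectories $\R\to\R^{2n}$. These measures are tight, since speeds are uniformly bounded on each sublevel set. Let $\eta$ be a weak limit as $\varepsilon\to0$. Locally uniform limits of the trajectories are characteristics of $H$, because $\partial H$ is upper semicontinuous with compact convex values. So $\eta$ is a shift-invariant measure on characteristics, and its image under each evaluation $x\mapsto x(t)$ is $e^{-H}dx\le dx$.

\textbf{Step 2: an estimate for branching.} We say that $x$ \textit{branches} at time $t_0$ if some characteristic $y$ with $y(t_0)=x(t_0)$ differs from $x$ at times arbitrarily close to $t_0$. A characteristic that never branches is regular. Fix $R>0$. For $Z\subset\R^{2n}$, let $\mathcal B(Z)$ be the set of characteristics that branch at some $t_0\in(-R,R)$ with $x(t_0)\in Z$. Writing $\eta^*$ for outer measure, we claim that
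\begin{equation}\label{branch}
\eta^*(\mathcal B(Z))\le C\mu^s(Z)
\end{equation}
for every bounded Borel set $Z$. Here and below, $C$ depends only on $n$ and $R$.

Let $U'\Subset U$ be bounded open sets and $N\in\mathbb N$. Take $x\in\mathcal B(U')$ and $y$ as above. For all small $r$, the function $\delta=|y-x|$ passes from $0$ to $2^Nr$ on a subinterval of $(-R,R)$ on which $x$ stays in $U'$. Where $2^{j-1}r\le\delta\le2^jr$, Lemma~\ref{oscillation} gives $|\dot\delta|/\delta\le2C_nm_{3\cdot2^jr}(x)$. Therefore
\[
N\log2\le2C_n\int_{-R}^R\mathbf 1_{U'}(x(t))\max_{1\le j\le N}m_{3\cdot2^jr}(x(t))\,dt .
\]
By Fatou's lemma and Step 1,
\[
N\eta^*(\mathcal B(U'))\le C\liminf_{r\to0}\int_{U'}\max_{1\le j\le N}m_{3\cdot2^jr}\,dx\le C\big(\mu^a(U)+N\mu^s(U)\big).
\]
For the last inequality we used that the averages of $\mu^a$ converge to its density in $L^1_{\mathrm{loc}}$, and we bounded the maximum of the averages of $\mu^s$ by their sum. Divide by $N$, let $N\to\infty$, and exhaust $U$ by the sets $U'$. This proves \eqref{branch} for bounded open sets. The general case follows from the outer regularity of $\mu^s$.

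\textbf{Step 3: symplectic rescaling.} By Alberti's theorem \cite{Alb93}, the singular part of the derivative of a $BV$ map has a density of rank one. So the singular part of the Hessian of $H$ is $(v\otimes v)\mu^s$ for a Borel field $v$ of unit vectors.

Let $A\in\mathrm{Sp}(2n)$. The map $A^{-1}$ preserves volume and takes the characteristics of $H$ to those of $H\circ A$. Applying Step 2 to $H\circ A$ and to the image of $\eta$ gives, with the same constant,
\[
\eta^*(\mathcal B(Z))\le C\int_Z|A^Tv|^2\,d\mu^s .
\]
The group $\mathrm{Sp}(2n)$ acts transitively on non-zero vectors. Given $\varepsilon>0$, we can therefore split $Z$ into finitely many Borel sets, on each of which $|A^Tv|^2<\varepsilon$ for a suitable $A$. Hence $\eta^*(\mathcal B(Z))\le C\varepsilon\mu^s(Z)$. Since $\varepsilon$, $Z$ and $R$ are arbitrary, $\eta$-almost every characteristic is regular.

Thus the regular characteristics fill a cone of full measure. By Step 1, their flow preserves $e^{-H}dx$. It also preserves $H$ and commutes with dilations. It therefore preserves the cone measure on $\partial K$, which is a multiple of $\lambda_0\wedge\omega_0^{n-1}$. The last assertion of the theorem now follows from Lemma~\ref{onto}.
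\end{proof}

\subsection{Volume in dimension four}

By Theorem~\ref{mainzoll}, we may use rational coefficients. The proof rests on Arnold's interpretation of helicity as an average linking number \cite{Arn86}.

\begin{proof}[Proof of Theorem \ref{mainvolume} for $n=2$]
By Theorem~\ref{mainunique}, there is a regular systole $\gamma$. Let $\Gamma\subset\partial K$ be its image and $O\subset X$ its $S^1$-orbit. Every systole $x\notin O$ is disjoint from $\Gamma$. So the linking number $\lk(\gamma,x)$ in $\partial K\cong S^3$ is a locally constant function on $X\setminus O$. The sets
\[
X_k=O\cup\{x\in X\setminus O\mid\lk(\gamma,x)=k\},\qquad k\in\Z,
\]
are closed and invariant, and so is any union of them.

\textbf{Step 1: $e\ne0$ on some $X_k$.} Choose a continuous function $y:\partial K\to\CC$ with $y(\gamma(t))=e^{2\pi it}$. The set $V$ of systoles $x$ with $\int_\T e^{-2\pi it}y(x(t))\,dt\ne0$ is an open invariant neighborhood of $O$. It maps equivariantly to $S^1$, so $e=0$ on $V$. By compactness, only finitely many $X_k$ meet $X\setminus V$. Together with the union of all the others, they form a finite closed cover of $X$ whose members intersect pairwise in $O$. Since $H^1_{S^1}(O)=0$ and $e\ne0$ on $X$, the Mayer--Vietoris sequence shows that $e\ne0$ on some $X_k$. We fix this $k$.

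\textbf{Step 2: $k=\pm1$.} By Alexander duality, there is a map $\partial K\setminus\Gamma\to S^1$ whose degree along each loop is the linking number of that loop with $\gamma$. Multiplying it by the distance to $\Gamma$ gives a continuous function $\zeta:\partial K\to\CC$ with zero set $\Gamma$. The map $G=(y,\zeta):\partial K\to\CC^2\setminus\{0\}$ has degree $\pm1$. Indeed, up to sign $G^*\sigma$ is the product of the angular class of $y$ near $\Gamma$ with the pullback by $\zeta$ of the generator of $H^2(\CC,\CC\setminus\{0\})$. The second class is dual to $[\gamma]$, and the first takes the value $1$ on $[\gamma]$.

For $x\in X_k\setminus O$, let $L_x:\R\to\CC$ be a continuous logarithm of $\zeta\circ x$. For $s\in[0,1]$, set
\[
G_s(x)=\left(\int_0^1e^{-2\pi ist}y(x(st))\,dt,\ \exp\int_0^1\big(L_x(st)-2\pi ikst\big)\,dt\right).
\]
For $x\in O$, use the same first component and let the second be $0$. The modulus of the second component is at most $\max|\zeta\circ x|$, so $G_s(x)$ is continuous on $[0,1]\times X_k$. The first component does not vanish on $O$, and the second does not vanish off $O$. Moreover, $G_0=G\circ\ev$. Since $L_x(t)-2\pi ikt$ is $1$-periodic, $G_1$ is equivariant for the action on $\CC^2$ with weights $(1,k)$.

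For that action on $S^3$ we have $H^2_{S^1}(S^3)=\Q e$ and $\pi_*\sigma=ke$. To see the second identity, pull back to the Hopf action by the equivariant map $(z,re^{i\varphi})\mapsto(z,re^{ik\varphi})$, which has degree $k$. Using \eqref{degree}, we find on $X_k$ that
\[
ke=\pi_*(G_1^*\sigma)=\pm\pi_*(\ev^*\sigma)=\pm e .
\]
Hence $k=\pm1$.

\textbf{Step 3: the linking integral.} Identify $\partial K$ radially with the round sphere. Then $\lambda_0|_{\partial K}$ becomes the Lipschitz form $\alpha=\lambda_0/H$, and $\nu=\alpha\wedge d\alpha$ has total mass $2\Vol(K)$. The field $J_0\nabla H$ becomes a bounded field $\mathcal R$ with $\alpha(\mathcal R)=1$ and $i_{\mathcal R}d\alpha=0$ almost everywhere. For almost every $z$, there is a unique systole $\gamma_z$ starting at $z$. By Lemma~\ref{onto}, it belongs to $X_k$. Thus $\lk(\gamma,\gamma_z)=k$ almost everywhere.

Let $\beta$ be the Gauss linking form of $\gamma$, that is, the primitive of the current $[\gamma]$ given by the Green operator of $S^3$. It is smooth off $\Gamma$, and its periods are the linking numbers with $\gamma$, up to a fixed sign. It is integrable, because its kernel is $O(\operatorname{dist}^{-2})$ and $\gamma$ has finite length. By the invariance of $\nu$ in Theorem~\ref{mainunique} and by Fubini's theorem,
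\[
\pm\,2\Vol(K)=\int\Big(\int_{\gamma_z}\beta\Big)d\nu(z)=\int\beta(\mathcal R)\,d\nu=\int\beta\wedge d\alpha=\int_\gamma\alpha=1 .
\]
The fourth equality is the relation $d\beta=[\gamma]$, which extends from smooth to Lipschitz test forms by mollification. So $\Vol(K)=\frac12$.
\end{proof}

\subsection{Volume of generalized Zoll polytopes}

For a smooth Zoll body, $\lambda_0$ is a connection form on $X\to X/S^1$, and the volume is computed by Chern--Weil theory. For a polytope we run this argument on a finite-dimensional image of $X$.

We say that a smooth form \textit{vanishes on} a compact subanalytic set $A$ if it restricts to zero on every subanalytic analytic submanifold contained in $A$. We use two standard consequences of stratification, triangulation and the Stokes formula for subanalytic sets (see \cite{BM88,Paw85}).
\begin{itemize}
\item[(S1)] If $g$ is an analytic map, then a form vanishes on $g(A)$ if and only if its pullback vanishes on $A$.
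\item[(S2)] If $d\kappa$ vanishes on $A$, then integration over subanalytic cycles defines a class $[\kappa]\in H^*(A;\R)$. This class is natural under analytic maps. It is zero if $\kappa$ is exact or vanishes on $A$.
\end{itemize}

\begin{lemma}\label{legendrian}
If $K$ is a polytope, there is a compact semialgebraic set $N\subset[0,1]\times\partial K\times\partial K$ such that:
\begin{enumerate}
\item $(t,\gamma(0),\gamma(t))\in N$ for all $\gamma\in X$ and $t\in[0,1]$;
\item the form $\lambda_0(y)-\lambda_0(x)-dt$ vanishes on $N$, where $(t,x,y)$ are the coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $K=\{x\mid\langle n_j,x\rangle\le1,\ 1\le j\le m\}$ and $v_j=2J_0n_j$, so that $\omega_0(x,v_j)=2\langle n_j,x\rangle$. Put $M=m^2$. Let $N'$ be the set of all tuples of points $x_0,\dots,x_M\in\partial K$ and numbers $\tau_{lj}\ge0$ such that $\sum_{l,j}\tau_{lj}\le1$ and, for $1\le l\le M$,
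\[
x_l-x_{l-1}=\sum_j\tau_{lj}v_j,\qquad \langle n_j,x_{l-1}\rangle=\langle n_j,x_l\rangle=1\ \text{ whenever }\tau_{lj}>0 .
\]
This set is compact and semialgebraic. Let $N$ be its image under the map $(\sum_{l,j}\tau_{lj},x_0,x_M)$.

\textbf{Claim (1):} A systole satisfies $\dot\gamma=\sum_jw_jv_j$, where the $w_j\ge0$ are measurable, $\sum_jw_j=1$, and $\langle n_j,\gamma\rangle=1$ wherever $w_j>0$. Suppose that $\omega_0(v_j,v_k)\ne0$. We show that $\T$ splits into two arcs, with $w_j=0$ a.e.\ on one and $w_k=0$ a.e.\ on the other. We may assume that $I=\int_\T w_j>0$.

Let $a,b:\T\to\R$ be Lipschitz functions whose derivatives are bounded multiples of $w_j$ and $w_k$, respectively. For small $\varepsilon$, the velocity of $x=\gamma+\varepsilon(av_j\pm bv_k)$ is a non-negative combination of $v_1,\dots,v_m$ whose coefficients have total integral $1$. So $\ell_K(x)\le1$. On the other hand, $\int\omega_0(\gamma,\dot av_j\pm\dot bv_k)=2\int(\dot a\pm\dot b)=0$, and hence
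\[
\cA(x)=1\pm\varepsilon^2\omega_0(v_j,v_k)\int_\T a\dot b\,dt .
\]
By \eqref{isoperimetric}, $\int a\dot b=0$. As $b$ is arbitrary, $a$ is constant almost everywhere with respect to $w_k\,dt$. Apply this to the real and imaginary parts of $t\mapsto\exp(\frac{2\pi i}{I}\int_0^tw_j)$. Each level set of this function is a closed arc on which $w_j=0$ a.e., and this gives the splitting.

The endpoints of all these arcs divide any interval $[0,t]$ into at most $M$ subintervals. Let $\tau_{lj}$ be the integral of $w_j$ over the $l$-th subinterval. If $\tau_{lj}>0$ and $\tau_{lk}>0$, then $\omega_0(v_j,v_k)=0$. So if $\tau_{lj}>0$, the function $\langle n_j,\gamma\rangle$ has zero derivative on that subinterval, and it equals $1$ there. Taking for $x_l$ the values of $\gamma$ at the division points, with repetitions if needed, we obtain a point of $N'$ above $(t,\gamma(0),\gamma(t))$.

\textbf{Claim (2):} Consider a smooth curve in $N'$, and denote derivatives along it by a prime. Fix $l$, and put $v=x_l-x_{l-1}$ and $\tau=\sum_j\tau_{lj}$. The defining conditions give $\omega_0(x_{l-1},v)=2\tau$ and $\omega_0(x_{l-1}',v)=\omega_0(x_l',v)=0$. Therefore
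\[
\tfrac12\omega_0(x_l,x_l')-\tfrac12\omega_0(x_{l-1},x_{l-1}')=\tfrac12\omega_0(x_{l-1},v')=\tau' .
\]
Summing over $l$ and applying (S1) proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainvolume} for polytopes]
Let $A\subset S^{2n-1}\times(\R^{2n})^n\times\partial K$ be the set of points $(z,w,x)$ of the form
\[
z_j=r_je^{-2\pi it_j},\qquad w_j=r_jy_j,\qquad\text{with } r_j\ge0,\quad \sum_jr_j^2=1,\quad (t_j,x,y_j)\in N .
\]
It is compact and subanalytic. Consider the forms
\[
\alpha=\frac1\pi\lambda_0(z),\qquad\beta=\sum_{j=1}^n\lambda_0(w_j),\qquad\vartheta=\alpha+\beta .
\]
In the parameters above, $\vartheta=\sum_jr_j^2(\lambda_0(y_j)-dt_j)$. By Lemma~\ref{legendrian}(2) and (S1), the form $\vartheta-\lambda_0(x)$ vanishes on $A$. Since $\dim\partial K<2n$, so does $d\vartheta^n$.

Let $Q$ be the image of $A$ in $\CC P^{n-1}\times(\R^{2n})^n$. The form
\[
\kappa=\beta\wedge\sum_{j=0}^{n-1}d\vartheta^{\,j}\wedge d\alpha^{n-1-j}
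\]
descends to that manifold. It satisfies $d\kappa=d\vartheta^n-d\alpha^n=d\vartheta^n$, so it defines a class $[\kappa]\in H^{2n-1}(Q;\R)$. The identity $\alpha\wedge d\beta=d\alpha\wedge\beta-d(\alpha\wedge\beta)$ shows that
\[
\vartheta\wedge d\vartheta^{n-1}-\alpha\wedge d\alpha^{n-1}-\kappa
\]
is exact. Hence, in $H^{2n-1}(A;\R)$,
\begin{equation}\label{chernweil}
[\lambda_0(x)\wedge\omega_0(x)^{n-1}]-[\alpha\wedge d\alpha^{n-1}]=[\kappa].
\end{equation}

Define $\Theta:X\to A$ by
\[
z=f(\gamma)/|f(\gamma)|,\qquad w_j=|z_j|\,\gamma(t_j),\qquad x=\gamma(0),
\]
where $z_j=|z_j|e^{-2\pi it_j}$. This map takes values in $A$ by Lemma~\ref{legendrian}(1). It is continuous, also where some $z_j$ vanishes. A time shift by $\theta$ replaces $t_j$ with $t_j-\theta$ and leaves $w_j$ unchanged. So the composition $X\to A\to Q$ is $S^1$-invariant, and $\pi_*\Theta^*[\kappa]=0$ by the Gysin sequence.

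The integral of $\lambda_0\wedge\omega_0^{n-1}$ over $\partial K$ is $n!\Vol(K)$, and that of $\alpha\wedge d\alpha^{n-1}$ over $S^{2n-1}$ is $1$. Pulling \eqref{chernweil} back by $\Theta$, applying $\pi_*$ and using \eqref{degree}, we obtain
\[
\big(n!\Vol(K)-1\big)\,e^{n-1}=0\quad\text{in }H^{2n-2}_{S^1}(X;\R).
\]
By Theorem~\ref{mainzoll}, $e^{n-1}\neq0$ over $\Q$, and hence over $\R$. Therefore $n!\Vol(K)=1$.
\end{proof}

\end{document}
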